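\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheoremstyle{theoremstyle}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{theoremstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\KH}{\mathsf{KH}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\HC}{\mathsf{HC}^{-}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
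\newcommand{\m}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{{\bf Modules over $K$-theory\\ in dimension at most one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine the localizing, thick and smashing subcategories of modules over the homotopy $K$-theory of every scheme of finite type over the integers and of dimension at most one.
Equivalently, this is a classification of cellular $\KGL$-modules up to building one from another.
For regular schemes of any dimension the torsion modules are classified.
For the ordinary $K$-theory of a finite dimensional commutative $\Q$-algebra, the same classification holds if and only if the algebra is a complete intersection.
For every other local such algebra, the Balmer spectrum has dimension at least the number of defining equations.
\end{abstract}
\tableofcontents
\newpage

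\section{Introduction}
\label{section:introduction}
Algebraic $K$-theory is a commutative ring in stable homotopy theory, so it has a category of modules with a tensor product.
R{\"o}ndigs, Spitzweck and {\O}stv{\ae}r \cite{RSO} built strict models for the motivic ring spectrum $\KGL$ as a step towards classifying its modules, and they singled out the integers as a base.
In this paper we carry out such a classification for cellular modules.
We also show that, once homotopy invariance is dropped, the answer detects complete intersections.
\vspace{0.2in}

Fix a connected separated scheme $S$ of finite type over $\Z$, and let $\KH(S)$ be its homotopy $K$-theory.
A $\KGL$-module over $S$ is cellular if it lies in the localizing subcategory generated by the motivic spheres.
By Bott periodicity $\KGL$ is a compact generator of this subcategory, which is therefore equivalent to the category of $\KH(S)$-modules.
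Define
\begin{equation*}
P(S)=\{0\}\;\sqcup\;\{(p,\infty)\}\;\sqcup\;\{(p,C)\mid C\in\pi_0S[1/p]\},
\end{equation*}
where $p$ runs over the primes.
We declare that $0$ specializes to every point, and that $(p,C)$ specializes to $(p,\infty)$.

Suppose $\dim S\leq 1$.
Theorem \ref{thm:classification} says that localizing subcategories of $\KH(S)$-modules correspond to the subsets of $P(S)$.
Thick subcategories of perfect modules and smashing subcategories both correspond to the subsets closed under specialization.
In particular the telescope conjecture holds for modules over $\K(\Z)$.
For regular $S$ of any dimension, the description of localizing subcategories holds for torsion modules.
\vspace{0.2in}

Now let $R$ be a finite dimensional commutative local $\Q$-algebra with residue field $k$.
Then $\KH(R)=\K(k)$, so $\KGL$ does not see the equations of $R$.
Ordinary $K$-theory does.
Theorem \ref{thm:ci} says that
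\begin{equation*}
R\text{ is a complete intersection}
\quad\Longleftrightarrow\quad
\mathrm{Spc}\bigl(\K(R)_\Q\bigr)\text{ is a point},
\end{equation*}
where $\mathrm{Spc}$ is the Balmer spectrum of perfect modules \cite{Balmer}.
For a complete intersection the integral classification is the same as for $\Z$.
Otherwise the spectrum has dimension at least $r$, the minimal number of equations of $R$.

The key step starts from the fact that the equations of $R$ are then algebraically dependent.
We turn a dependence relation into a $K$-theory class with coefficients in a unipotent module of logarithms.
Its Koszul complex is a perfect module with proper support.
\vspace{0.2in}

The closest earlier work on the first theorem is the following.
Dell'Ambrogio and Tabuada \cite{DT} studied perfect $\K(k)$-modules for $k$ a finite field or its algebraic closure.
Gallauer \cite{Gallauer} computed the Balmer spectrum of Tate motives over $\overline{\Q}$, and Rubinstein \cite{Rubinstein} classified the corresponding localizing ideals; see also \cite{SchemeilSparks}.
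Passing from residue objects to a classification is Neeman's method \cite{Neeman}.
Our use of descent follows \cite{CM}, \cite{CMNN}, and Lemma \ref{lem:graded} is modelled on the bound for Lusternik--Schnirelmann category by dimension.
The second theorem has analogues for derived categories of local rings \cite{DGI}, \cite{Pollitz}, but we know of no earlier result of this kind for $K$-theory spectra.
\vspace{0.2in}

This falls short of a classification of all $\KGL$-modules, since nothing is claimed about non-cellular ones.
In dimension at least two the rational part of the cellular classification also remains conditional; see Remark \ref{rem:higher}.

\section{A set of generators}
\label{section:generators}
In this section $S$ is regular or of dimension at most one.
We show that $\KH(S)$ is built from copies of $\HH\Q$, $\HH\F_p$ and $\KU/p$.
\vspace{0.1in}

Ring spectra are $E_\infty$, and tensor products of modules are derived.
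For modules over a ring spectrum $A$, let $\gen{-}$ denote the localizing subcategory they generate.
It is a tensor ideal because $A$ is a generator.
Restriction along $A\to B$ carries $\gen{N}$ into $\gen{N}$.
In particular, every $B$-module lies in $\gen{B}$ as an $A$-module.

For a prime $p$, let $v\colon\Sigma^q\SSS/p\to\SSS/p$ be the Adams map, where $q=2p-2$ for odd $p$ and $q=8$ for $p=2$.
Write $V$ for its cofiber and $T$ for its telescope.
The telescope conjecture at height one gives $X\wedge T\simeq(L_{K(1)}X)/p$.
Since $T\wedge T\simeq T/p$ and $p^2$ is zero on $T$, we have
\begin{equation}
\label{eq:smashT}
M\wedge T\in\gen{N}\quad\Longrightarrow\quad M\wedge T\in\gen{N\wedge T}.
\end{equation}

A point $x\colon\Spec(F)\to S$ with values in a field gives the rank map $\KH(S)\to\K(F)\to\HH\Z$.
If $p$ is invertible in $F$, it also gives
\begin{equation*}
\KH(S)\to\KU_x=L_{K(1)}\K(F^s),
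\end{equation*}
where $F^s$ is a separable closure.
By Suslin \cite{Suslin}, $\pi_*\KU_x=\Z_p[\beta^{\pm1}]$, and extensions of separably closed fields induce equivalences on $\K/p$.

\begin{lemma}
\label{lem:independent}
Up to equivalence, the $\KH(S)$-algebra $\HH\Z$ is independent of $x$, and $\KU_x$ depends only on the component $C$ of $S[1/p]$ containing $x$.
\end{lemma}
\begin{proof}
Neither algebra changes under extension of $F$.
Every specialization in a noetherian scheme is realized by a discrete valuation ring $\mathcal O$, which we may take to be strictly henselian.
So it suffices to compare the two points of $\Spec(\mathcal O)$.
Both rank maps are the truncation $\K(\mathcal O)\to\HH\pi_0\K(\mathcal O)$.
If $p$ is invertible, rigidity \cite{Gabber}, \cite{Suslin} gives $\pi_*\K(\mathcal O)^\wedge_p=\Z_p[\beta]$ with $\beta$ a generator of the Tate module of the roots of unity.
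Thus the maps to the $K$-theory of both geometric points are $p$-adic equivalences.
\end{proof}

\begin{definition}
Write $\KU_C$ for $\KU_x$ with $x$ in $C$.
The residue objects of the points of $P(S)$ are the $\KH(S)$-modules
\begin{equation*}
\kappa_0=\HH\Q,\qquad \kappa_{(p,\infty)}=\HH\F_p,\qquad \kappa_{(p,C)}=\KU_C/p.
\end{equation*}
\end{definition}

The next lemma is used for fields here, and for complete intersections in Section \ref{section:ci}.

\begin{lemma}
\label{lem:graded}
Let $A=\bigoplus_{w\geq0}A_w$ be a graded ring spectrum with $A_0=\HH\Q$.
Suppose there is an $N\geq1$ such that, for all $w>0$, the homotopy of $A_w$ lies in degrees $[2w-N,2w-1]$.
Then $A\in\gen{\HH\Q}$.
\end{lemma}
\begin{proof}
Say that a class of weight $w$ and degree $i$ has excess $2w-i$.
Let $I$ be the augmentation ideal.
The bar filtration of $\HH\Q$ has quotients $A\otimes_\Q(\Sigma I)^{\otimes j}$ for $j\geq0$.
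Hence $I$ has an exhaustive increasing filtration with quotients $A\otimes_\Q I\otimes_\Q(\Sigma I)^{\otimes(j-1)}$ for $j\geq1$.
These are free graded modules on generators of excess at least one.

It follows that $I^{\otimes_A(N+2)}$ is filtered by free modules on generators of excess at least $N+2$.
All classes in $\pi_*A$ have excess at most $N$.
So the spectrum of graded $A$-linear maps from each filtration quotient to $A$ is $2$-connective.
Passing to the limit loses at most one degree, so the multiplication $I^{\otimes_A(N+2)}\to A$ is null.
Thus $A$ is a retract of its cofiber.
That cofiber has a finite filtration by the $\HH\Q$-modules $I^{\otimes_Aj}\otimes_A\HH\Q$.
\end{proof}

\begin{proposition}
\label{prop:fields}
Let $F$ be a finitely generated field.
The following hold in $\K(F)$-modules.
\begin{enumerate}
\item[(i)] $\K(F)\wedge V\in\gen{\HH\F_p}$.
\item[(ii)] $\K(F)\wedge T$ is zero if $F$ has characteristic $p$, and lies in $\gen{\K(F^s)\wedge T}$ otherwise.
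\item[(iii)] $\K(F)_\Q\in\gen{\HH\Q}$ if $F$ is finite or global.
\end{enumerate}
\end{proposition}
\begin{proof}
In characteristic $p$, the spectrum $\K(F)/p$ is bounded by \cite{GL}, so $\K(F)\wedge T=0$.
Otherwise $F$ has finite virtual $p$-cohomological dimension.
The Quillen--Lichtenbaum theorem \cite{Voevodsky}, \cite{RO}, \cite{CM} then says that $\K(F)/p\to\K(F)\wedge T$ is an isomorphism on homotopy groups in large degrees.
In both cases $\K(F)\wedge V$ is bounded, with $p$-power torsion homotopy groups.
Its Postnikov layers are restricted from $\HH\Z$, which proves (i).
\vspace{0.1in}

For (ii), assume first that $d=\mathrm{cd}_pF$ is finite.
We work with hypercomplete sheaves of spectra on the small \'etale site of $F$.
Write $F^s$ as the union of a tower of finite Galois extensions $f_i\colon\Spec(F_i)\to\Spec(F)$.
Put $\mathcal P=\mathrm{colim}\,f_{i*}\mathbf 1$, and let $I_i$ and $I$ be the fibers of the unit maps of $f_{i*}\mathbf 1$ and $\mathcal P$.
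The sheaf $I_i$ is dualizable and its dual is $1$-connective.
Global sections lower the connectivity of $p$-power torsion sheaves by at most $d$.
The spectrum $E=\mathrm{End}(\SSS/p)$ is $(-1)$-connective, so
\begin{equation*}
\mathrm{map}(I^{\otimes n},E)=\lim_i\Gamma\bigl((I_i^\vee)^{\otimes n}\wedge E\bigr)
\end{equation*}
is $(n-d-2)$-connective.
Hence $I^{\otimes(d+3)}/p\to\mathbf 1/p$ is null.
Therefore $\mathbf 1/p$ is a retract of a sheaf with a finite filtration by $\mathcal P$-modules.
Smashing with $L_1\SSS$, we find that the same is true of $\mathbf 1\wedge T$.

Now tensor with the sheaf $\mathcal K$ of $\K(F)$-algebras associated with $K$-theory, and take global sections.
The ring $\Gamma(\mathcal K\otimes\mathcal P)$ is a $\K(F^s)$-algebra, so $\Gamma(\mathcal K\wedge T)\in\gen{\K(F^s)}$.
Thomason's descent theorem \cite{Thomason}, \cite{CM} identifies $\Gamma(\mathcal K\wedge T)$ with $\K(F)\wedge T$.
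We conclude by (\ref{eq:smashT}).

If $d$ is infinite, then $p=2$ and $F'=F(\sqrt{-1})$ has finite cohomological dimension.
We argue as in \cite{CMNN}.
In the quotient of $\K(F)$-modules by $\gen{\K(F')}$, the transfer shows that $2=0$ in the endomorphism ring of the unit.
An $E_\infty$-ring with $2=0$ is an $\HH\F_2$-module, so its smash product with $T$ vanishes.
Thus $\K(F)\wedge T$ is zero in the quotient.
By (\ref{eq:smashT}) it lies in $\gen{\K(F')\wedge T}$, and the previous case applies.
\vspace{0.1in}

For (iii), recall that the ring $\K(F)_\Q$ is graded by motivic weight \cite[\S14.2]{CD}, with $\pi_{2w-i}$ in weight $w$ equal to $H^i(F,\Q(w))$.
By the computations of Quillen, Borel and Harder, for $w>0$ only $i=1$ occurs; see \cite{Weibel}.
Apply Lemma \ref{lem:graded} with $N=1$.
\end{proof}

\begin{theorem}
\label{thm:generation}
For every prime $p$, the module $\KH(S)/p$ lies in the localizing subcategory generated by $\kappa_{(p,\infty)}$ and the $\kappa_{(p,C)}$.
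If $\dim S\leq1$, then $\KH(S)_\Q\in\gen{\kappa_0}$, and the residue objects generate all $\KH(S)$-modules.
\end{theorem}
\begin{proof}
For regular $S$, the coniveau filtration of $\K(S)$ is a finite filtration by modules.
Its quotients are sums of the $K$-theory spectra of residue fields.
If $\dim S\leq1$, descent for abstract blow-ups \cite{Cisinski} writes $\KH(S)$ as a pullback of the $K$-theory of the normalization and of finite products of finite fields.
So in both cases $\KH(S)$ is built from modules $\K(F)$ with $F$ finitely generated.
When $\dim S\leq1$ these fields are finite or global.

Every module $M$ satisfies $M/p\in\gen{M\wedge V,M\wedge T}$, and $M$ is built from $M_\Q$ and the $M/p$.
The result follows from Proposition \ref{prop:fields} and Lemma \ref{lem:independent}.
\end{proof}

\section{The classification}
\label{section:classification}
We keep the assumptions on $S$ and write $A=\KH(S)$.
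The support of an $A$-module is
\begin{equation*}
\supp(M)=\{\p\in P(S)\mid M\otimes_A\kappa_\p\neq0\}.
\end{equation*}

The fiber of $A\to\KH(S[1/p])$ is built from the $K$-theory of fields of characteristic $p$, by the d\'evissage in the last proof.
Hence
\begin{equation}
\label{eq:product}
L_{K(1)}A\simeq\prod_{C\in\pi_0S[1/p]}L_{K(1)}\KH(C),
\end{equation}
and $\KU_C$ is an algebra over the factor indexed by $C$.

\begin{lemma}
\label{lem:residue}
For every $A$-module $M$, the module $M\otimes_A\kappa_\p$ is a sum of shifts of $\kappa_\p$.
Moreover $\supp(\kappa_\p)=\{\p\}$.
\end{lemma}
\begin{proof}
The first claim is clear for $\HH\Q$ and $\HH\F_p$.
Since $\KU_C$ is even, $p$ is null on the $\KU_C$-module $\KU_C/p$.
So for every $\KU_C$-module $N$ the homotopy of $N/p$ is free over $\F_p[\beta^{\pm1}]$.
A basis extends to an equivalence from a sum of shifts of $\KU_C/p$.

Each $\kappa_\p$ is a nonzero $A$-algebra or the nonzero reduction mod $p$ of one, and it follows that $\kappa_\p\otimes_A\kappa_\p\neq0$.
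Residue objects in different characteristics are orthogonal.
The objects $\kappa_{(p,\infty)}$ and $\kappa_{(p,C)}$ are orthogonal because $\HH\F_p\wedge\KU=0$.
Finally $\kappa_{(p,C)}\otimes_A\KU_{C'}$ is $K(1)$-local, so it vanishes for $C\neq C'$ by (\ref{eq:product}).
\end{proof}

\begin{theorem}
\label{thm:classification}
Let $S$ be a connected separated scheme of finite type over $\Z$ with $\dim S\leq1$.
Support gives bijections
\begin{enumerate}
\item[(i)] between localizing subcategories of $\KH(S)$-modules and subsets of $P(S)$;
\item[(ii)] between thick subcategories of perfect modules and subsets of $P(S)$ closed under specialization;
\item[(iii)] between smashing subcategories and subsets of $P(S)$ closed under specialization.
\end{enumerate}
For regular $S$ of any dimension, the localizing subcategories of modules with $M_\Q=0$ correspond to the subsets of $P(S)\setminus\{0\}$.
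\end{theorem}
\begin{proof}
Theorem \ref{thm:generation} gives $M\in\gen{M\otimes_A\kappa_\p\mid\p\in P(S)}$, both when $\dim S\leq1$ and when $S$ is regular and $M_\Q=0$.
By Lemma \ref{lem:residue},
\begin{equation*}
\gen{M}=\gen{\kappa_\p\mid\p\in\supp(M)}.
\end{equation*}
The same lemma shows that the subcategory generated by the $\kappa_\p$ with $\p$ in a given subset has exactly that subset as its support.
This proves (i) and the last assertion.
From now on $\dim S\leq1$.
By (i), every nonzero rational module generates $\gen{\HH\Q}$.
\vspace{0.1in}

Let $M$ be perfect.
Suppose $(p,C)\notin\supp(M)$.
The homotopy groups of $M\otimes_A\KU_C$ are finitely generated over $\Z_p$, so they vanish.
Since $(\KU_C)_\Q$ generates $\gen{\HH\Q}$, we get $0\notin\supp(M)$.

Suppose $(p,\infty)\notin\supp(M)$.
The perfect complex $M\otimes_A\HH\Z$ is zero mod $p$, so $0\notin\supp(M)$.
For a geometric point $\Spec(F^s)$ of $C$, the module $M\otimes_A\K(F^s)/p$ is bounded below and is killed by base change to $\HH\Z$.
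It is therefore zero, and $(p,C)\notin\supp(M)$.
Thus supports of perfect modules are closed under specialization.

Conversely, $A$ has support $P(S)$, and $A\wedge V$ has support $\{(p,\infty)\}$.
Given $C$, let $e$ be the projection of $A\wedge T$ onto the factors of (\ref{eq:product}) other than $C$.
By compactness the composite $A/p\to A\wedge T\xrightarrow{e}A\wedge T$ lifts to a map
\begin{equation*}
g\colon A/p\to\Sigma^{-qn}A/p
\end{equation*}
for some $n\geq1$.
After tensoring with $\kappa_{(p,C')}$ the map $g$ is invertible for $C'\neq C$ and zero for $C'=C$.
After tensoring with $\HH\F_p$ it is zero for degree reasons.
So its cofiber has support $\{(p,C),(p,\infty)\}$.

Hence the subsets closed under specialization are exactly the unions of supports of perfect modules.
A thick subcategory consists of the perfect objects in the localizing subcategory it generates.
So (ii) follows from (i).
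\vspace{0.1in}

Consider a smashing localization.
By Lemma \ref{lem:residue} each $\kappa_\p$ is either acyclic or local.
Local objects are closed under both limits and colimits.
If $\HH\F_p$ is local, then so are $\HH\Z_p$ and $\HH\Q$.
So is $\K(F^s)/p$, which is the limit of its Postnikov tower, and hence so is its telescope $\kappa_{(p,C)}$.
If $\kappa_{(p,C)}$ is local, then so are $\KU_C=\lim\KU_C/p^n$, its rationalization, and $\HH\Q$.
Therefore the support of the acyclic objects is closed under specialization.
By the above they are generated by perfect modules.
Subcategories generated by perfect modules are smashing, which proves (iii).
\end{proof}

\begin{corollary}
Let $M$ and $N$ be modules over $\K(\Z)$.
Then $M\in\gen{N}$ if and only if $N\wedge X=0$ implies $M\wedge X=0$, for $X=\HH\Q$ and for the spectra $X=V$ and $X=T$ at every prime.
\end{corollary}
\begin{proof}
Each $\Spec(\Z[1/p])$ is connected.
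By Lemma \ref{lem:residue}, for each such $X$ the support of $M\wedge X$ is the intersection of $\supp(M)$ with a single point of $P(\Z)$.
Every point occurs for some $X$.
\end{proof}

\begin{example}
For the group ring of a cyclic group of prime order $p$, there are two points $(p,C)$, and one point $(\ell,C)$ for each $\ell\neq p$.
Over a finite field of characteristic $p$ there is no point $(p,C)$.
\end{example}

\begin{remark}
\label{rem:higher}
Let $S$ be regular of any dimension.
Suppose that for each residue field $F$ there is an $N$ such that $H^i(F,\Q(w))=0$ for $w>0$ unless $1\leq i\leq N$, as the conjectures of Beilinson and Soul\'e predict.
Then Lemma \ref{lem:graded} applies to these fields, and all of Theorem \ref{thm:classification} holds for $S$.

Some finiteness is necessary.
Choose algebraically independent $t_1,t_2,\dots\in\CC$.
The product of $t_1,\dots,t_n\in K_1(\CC)$ has nonzero image in $\Omega^n_{\CC/\Q}$.
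So the telescope of $\K(\CC)_\Q$ along $t_1,t_2,\dots$ is a nonzero rational module, and it is killed by base change to $\HH\Q$.
\end{remark}

\section{Complete intersections}
\label{section:ci}
Let $R$ be a finite dimensional commutative local $\Q$-algebra with residue field $k$.
Write
\begin{equation*}
R=k[x_1,\dots,x_n]/I,\qquad I\subseteq\m^2,\qquad\m=(x_1,\dots,x_n).
\end{equation*}
Choose $f_1,\dots,f_r\in I$ which give a basis of $I/\m I$.
Then $r\geq n$, with equality if and only if $R$ is a complete intersection.
We first describe the ring $\K(R)_\Q$ explicitly.
\vspace{0.1in}

Choose a semi-free commutative dg $k$-algebra $(\Lambda,\delta)$ resolving $R$.
We take the generators of degree zero to be the $x_i$, and include generators $\xi_j$ of degree one with $\delta\xi_j=f_j$.
Let $\Omega$ be the de Rham algebra of $\Lambda$, in which $da$ has degree $|a|+1$ and weight one.
Put
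\begin{equation*}
W=\Omega[u],\qquad D=\delta+ud,
\end{equation*}
where $u$ has degree $-2$ and weight $-1$.
Sending all generators of $\Lambda$ and their differentials to zero gives a surjection $W\to k[u]$.
Let $J$ be its kernel, and consider the weight graded dg $\Q$-algebra
\begin{equation*}
B=\Q\oplus J\subseteq W.
\end{equation*}

\begin{lemma}
\label{lem:model}
There is an equivalence of ring spectra $\K(R)_\Q\simeq\K(k)_\Q\times_{\HH\Q}B$.
The complex $J_w$ is acyclic for $w\leq0$.
If $R$ is a complete intersection and $w>0$, its homology lies in degrees $[2w-n-1,2w-1]$.
\end{lemma}
\begin{proof}
By Goodwillie's theorem \cite{Goodwillie}, \cite{Raskin}, the trace gives a pullback of ring spectra
\begin{equation*}
\K(R)_\Q\simeq\K(k)_\Q\times_{\HC(k)}\HC(R).
\end{equation*}
Negative cyclic homology is taken over $\Q$, or equivalently over its \'etale extension $k$.
The multiplicative Hochschild--Kostant--Rosenberg theorem \cite{TV} identifies $\HC(R)$ with $(\Omega[[u]],D)$ and $\HC(k)$ with $k[u]$.

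Let $\overline\Omega$ be the augmentation ideal of $\Omega$.
The algebra $\Omega[u^{\pm1}]$ is free over $k[u^{\pm1}]$ on the generators $a$ of $\Lambda$ and the elements $Da$, so $\overline\Omega[u^{\pm1}]$ is acyclic.
The complex $\overline\Omega((u))$ is acyclic by nil-invariance of periodic cyclic homology.
Hence $J=\overline\Omega[u]\to\overline\Omega[[u]]$ is a quasi-isomorphism, both sides being equivalent to
\begin{equation}
\label{eq:J}
\Sigma^{-1}\bigl(\overline\Omega[u^{\pm1}]/\overline\Omega[u]\bigr).
\end{equation}
We may therefore replace $\HC(R)$ by $W$ in the pullback.
Since $\K(k)_\Q$ is connective and $k[u]$ is coconnective, the map between them factors through $\HH\Q$.
This proves the first claim.

By (\ref{eq:J}), $J_w$ is acyclic for $w\leq0$.
For $w>0$ it has a finite filtration with quotients $\Sigma^{2(w-j)-1}\overline\Omega{}^j$, where $0\leq j<w$.
For a complete intersection the cotangent complex is of the form $R^n\to R^n$.
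Its $j$th derived exterior power has homology in degrees $[j-n,j]$.
So $\overline\Omega{}^j$ has homology in degrees $[2j-n,2j]$, and the last claim follows.
\end{proof}

Let $k[\mathbf T]=k[T_1,\dots,T_r]$, with each $T_j$ in degree two and with zero differential.
Identify $I/\m I$ with the linear forms by $f_j\mapsto T_j$.
Define an algebra map
\begin{equation*}
\rho\colon W\to k[\mathbf T]
\end{equation*}
as follows.
For a generator $\xi$ of degree one, send $d\xi$ to the class of $\delta\xi$ in $I/\m I$.
Send $u$, all generators of $\Lambda$, and the differentials of all other generators to zero.

To see that $\rho D=0$, the only case to check is $D(dz)$ for a generator $z$ of degree two.
Write $\delta z=\sum s_\xi\,\xi$.
Up to sign $\rho D(dz)$ is the class of $\sum s_\xi\,\delta\xi=\delta^2z=0$.

\begin{proposition}
\label{prop:koszul}
Suppose $r>n$.
There is a nonzero homogeneous $\varphi\in k[\mathbf T]$ of positive degree with the following property.
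For every homogeneous $\psi\in k[\mathbf T]$ there is a perfect $B$-module $X_\psi$ such that, for every homogeneous prime $\q$ with graded residue field $\kappa(\q)$,
\begin{equation*}
X_\psi\otimes_B\kappa(\q)\neq0\quad\Longleftrightarrow\quad\psi\varphi\in\q.
\end{equation*}
\end{proposition}
\begin{proof}
The $r$ polynomials $f_j$ in $n<r$ variables are algebraically dependent.
Choose $\Phi\neq0$ with $\Phi(f_1,\dots,f_r)=0$.
Write $\Phi=\sum_{i\geq w}\Phi_i$ in homogeneous parts, with $\Phi_w\neq0$.
Then $w\geq1$ because $f_j(0)=0$.
Put $\varphi=\Phi_w$.

The forms $dx_i$ are cycles of degree one in $J$.
Adjoin variables $y_1,\dots,y_n$ of degree two with $Dy_i=dx_i$.
These are the logarithms mentioned in the introduction.
We obtain dg algebras $B[y]\subseteq W[y]$, and $J[y]$ is the kernel of $W[y]\to k[u,y]$.

Since $Dx_i=u\,dx_i$, the elements $x_i-uy_i$ are cycles.
Define
\begin{equation*}
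g_j=\frac{f_j(x)-f_j(x-uy)}{u}\in k[u,x,y],\qquad\tau_j=d\xi_j+g_j.
\end{equation*}
We have $D(ug_j)=u\,df_j$, and $u$ is not a zero divisor in $W[y]$, so $Dg_j=df_j$.
As $D(d\xi_j)=-df_j$, each $\tau_j$ is a cycle of degree two.
Hence
\begin{equation*}
\alpha=u^{-w}\Phi(-u\tau)=\sum_{i\geq w}u^{i-w}\Phi_i(-\tau)
\end{equation*}
is a cycle of degree $2w$ in $W[y]$.

The map $W[y]\to k[u,y]$ sends $-u\tau_j$ to $f_j(-uy)$.
It therefore sends $u^w\alpha$ to $\Phi(f(-uy))=0$.
Since $k[u,y]$ has no $u$-torsion, we conclude that
\begin{equation*}
\alpha\in J[y]\subseteq B[y].
\end{equation*}
On the other hand, extend $\rho$ to $W[y]\to k[\mathbf T][y]$.
It sends $g_j$ to $\sum_i(\partial f_j/\partial x_i)(0)\,y_i$, which is zero because $f_j\in\m^2$.
Thus $\rho(\tau_j)=T_j$ and $\rho(\alpha)=\pm\varphi$.

The cycle $\psi(\tau)\alpha$ lies in the ideal $J[y]$.
Choose $N$ so that it belongs to the submodule $L\subseteq B[y]$ of polynomials of degree at most $N$ in $y$.
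This is a finite semi-free $B$-module on even generators, say $a$ of them.
The cycle defines a map $s\colon\Sigma^{2e}B\to L$.
Put
\begin{equation*}
X_\psi=\textstyle\bigwedge^a\mathrm{cone}(s),
\end{equation*}
the summand of the $a$th tensor power cut out by the sign idempotent.
It is perfect, and its formation commutes with base change.

Since $\rho(dx_i)=0$, the module $L\otimes_B\kappa(\q)$ is free on $a$ even generators.
The map $s$ becomes $\pm\psi\varphi$ times the generator $1$.
If $\psi\varphi\notin\q$, the cone is free on $a-1$ even generators, so its $a$th exterior power vanishes.
If $\psi\varphi\in\q$, the cone has $L\otimes_B\kappa(\q)$ as a summand, so its $a$th exterior power is nonzero.
\end{proof}

\begin{theorem}
\label{thm:ci}
For a finite dimensional commutative local $\Q$-algebra $R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is a complete intersection.
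\item[(ii)] The localizing, thick and smashing subcategories of $\K(R)$-modules are classified by support in $P(\Z)$, as in Theorem \ref{thm:classification}.
\item[(iii)] Every nonzero $\K(R)_\Q$-module generates all $\K(R)_\Q$-modules.
\item[(iv)] The Balmer spectrum of $\K(R)_\Q$ is a point.
\end{enumerate}
If these conditions fail, the Balmer spectrum of $\K(R)_\Q$ is infinite and has Krull dimension at least $r$.
\end{theorem}
\begin{proof}
The residue objects in (ii) are those of the field $k$, with one point $(p,C)$ for each prime.

Assume (i).
By Lemma \ref{lem:model} and the weight grading of $\K(k)_\Q$, the ring $\K(R)_\Q$ satisfies the hypothesis of Lemma \ref{lem:graded} with $N=n+1$.
Hence $\K(R)_\Q\in\gen{\HH\Q}$.
The fiber of $\K(R)\to\K(k)$ is rational, so $\K(R)/p\simeq\K(k)/p$.
By Proposition \ref{prop:fields} the residue objects generate all $\K(R)$-modules.
The proof of Theorem \ref{thm:classification} now applies without change and gives (ii).

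Condition (iii) is the part of (ii) supported at $0$.
It implies that the only thick subcategories of perfect $\K(R)_\Q$-modules are the two trivial ones, which gives (iv).
\vspace{0.1in}

It remains to prove the last assertion when $r>n$.
By Lemma \ref{lem:model}, $B$ is a retract of the ring $\K(R)_\Q$.
So $\rho$ extends to $\K(R)_\Q$, and we may regard the $X_\psi$ as perfect $\K(R)_\Q$-modules by base change.
For a homogeneous prime $\q$ of $k[\mathbf T]$, let $\mathcal P(\q)$ consist of the perfect modules killed by base change to $\kappa(\q)$.
This is a prime thick tensor ideal.
If $\q\subseteq\q'$, then $\mathcal P(\q')\subseteq\mathcal P(\q)$, because perfect $k[\mathbf T]$-modules have closed support.

Suppose $\varphi\notin\q$ and $\q'\not\subseteq\q$.
Choose a homogeneous $\psi\in\q'\setminus\q$.
By Proposition \ref{prop:koszul}, $X_\psi$ lies in $\mathcal P(\q)$ but not in $\mathcal P(\q')$.
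Thus $\mathcal P$ is injective on the set consisting of the irrelevant ideal and the points of the nonempty open subset $\{\varphi\neq0\}$ of $\mathbf P^{r-1}_k$.
This set is infinite and contains a chain of length $r$.
\end{proof}

\begin{example}
For $R=\Q[x_1,x_2]/(x_1^2,x_1x_2,x_2^2)$ we may take $\varphi=T_1T_3-T_2^2$.
The points of the projective plane outside this conic give distinct primes of $\K(R)_\Q$.
For $\Q[x_1,x_2]/(x_1^2,x_2^2)$ there is only one prime.
Both rings have homotopy $K$-theory $\K(\Q)$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Balmer} P.~Balmer. The spectrum of prime ideals in tensor triangulated categories. {\em J. Reine Angew. Math.} 588 (2005).
\bibitem{Cisinski} D.-C.~Cisinski. Descente par \'eclatements en $K$-th\'eorie invariante par homotopie. {\em Ann. of Math.} 177 (2013).
\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise. {\em Triangulated categories of mixed motives}. Springer, 2019.
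\bibitem{CM} D.~Clausen, A.~Mathew. Hyperdescent and \'etale $K$-theory. {\em Invent. Math.} 225 (2021).
\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, J.~Noel. Descent in algebraic $K$-theory and a conjecture of Ausoni--Rognes. {\em J. Eur. Math. Soc.} 22 (2020).
\bibitem{DT} I.~Dell'Ambrogio, G.~Tabuada. Tensor triangular geometry of non-commutative motives. arXiv:1104.2761.
\bibitem{DGI} W.~Dwyer, J.~Greenlees, S.~Iyengar. Finiteness in derived categories of local rings. {\em Comment. Math. Helv.} 81 (2006).
\bibitem{Gabber} O.~Gabber. $K$-theory of Henselian local rings and Henselian pairs. {\em Contemp. Math.} 126 (1992).
\bibitem{Gallauer} M.~Gallauer. tt-geometry of Tate motives over algebraically closed fields. arXiv:1708.00834.
\bibitem{GL} T.~Geisser, M.~Levine. The $K$-theory of fields in characteristic $p$. {\em Invent. Math.} 139 (2000).
\bibitem{Goodwillie} T.~Goodwillie. Relative algebraic $K$-theory and cyclic homology. {\em Ann. of Math.} 124 (1986).
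\bibitem{Neeman} A.~Neeman. The chromatic tower for $D(R)$. {\em Topology} 31 (1992).
\bibitem{Pollitz} J.~Pollitz. The derived category of a locally complete intersection ring. {\em Adv. Math.} 354 (2019).
\bibitem{Raskin} S.~Raskin. On the Dundas--Goodwillie--McCarthy theorem. Preprint, 2018.
\bibitem{RSO} O.~R{\"o}ndigs, M.~Spitzweck, P.~A.~{\O}stv{\ae}r. Motivic strict ring models for $K$-theory. {\em Proc. Amer. Math. Soc.} 138 (2010).
\bibitem{RO} A.~Rosenschon, P.~A.~{\O}stv{\ae}r. Descent for $K$-theories. {\em J. Pure Appl. Algebra} 206 (2006).
\bibitem{Rubinstein} D.~Rubinstein. Stratification of derived categories of Tate motives. arXiv:2406.13088.
\bibitem{SchemeilSparks} J.~P.~Schemeil, F.~Sparks. Tate and Artin--Tate motivic tensor-triangular geometry. arXiv:2610.40806.
\bibitem{Suslin} A.~Suslin. On the $K$-theory of algebraically closed fields. {\em Invent. Math.} 73 (1983); On the $K$-theory of local fields. {\em J. Pure Appl. Algebra} 34 (1984).
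\bibitem{Thomason} R.~Thomason. Algebraic $K$-theory and \'etale cohomology. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 18 (1985).
\bibitem{TV} B.~To{\"e}n, G.~Vezzosi. Alg\`ebres simpliciales $S^1$-\'equivariantes, th\'eorie de de Rham et th\'eor\`emes HKR multiplicatifs. {\em Compos. Math.} 147 (2011).
\bibitem{Voevodsky} V.~Voevodsky. On motivic cohomology with $\Z/l$-coefficients. {\em Ann. of Math.} 174 (2011).
\bibitem{Weibel} C.~Weibel. {\em The $K$-book}. Amer. Math. Soc., 2013.
\end{thebibliography}
\end{document}
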